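\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\klie}{\mathfrak{k}}
\newcommand{\qlie}{\mathfrak{q}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\imag}{\mathbf{i}}
\newcommand{\bd}{\partial_{\infty}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\SO}{\operatorname{SO}}
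\newcommand{\U}{\operatorname{U}}

\title[A sharp criterion for polystability]{A sharp Hilbert--Mumford
criterion for polystability on arbitrary Kaehler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the complexification $G$ of a compact connected Lie group $K$ act
holomorphically on a Kaehler manifold $X$, the action of $K$ being
Hamiltonian with moment map $\mu$. Without any growth or completeness
hypothesis, we decide whether an orbit $G\cdot x$ meets $\mu^{-1}(0)$
from the signs of its maximal weights
$\lambda_x:\bd(K\backslash G)\to\RR\cup\{\infty\}$. The orbit misses
$\mu^{-1}(0)$ if and only if the open subset $\{\lambda_x>0\}$ of the
sphere is contractible, and if and only if $\{\lambda_x\leq 0\}$ lies
within Tits distance $\pi/2$ of one of its points. When
$\lambda_x\geq 0$, this point can be chosen so that the distance
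$\pi/2$ is reached exactly at those zeroes of $\lambda_x$ which are
joined by a geodesic to another zero. The last statement is false for
general convex functions. We deduce it from an algebraicity theorem,
proved with $L^2$ estimates: a nonnegative maximal weight function is
a supremum of normalized Mumford weights of vectors in finite
dimensional representations, and each of these vectors detects
polystability.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $K$ is a compact connected Lie group of positive
dimension, $\klie$ is its Lie algebra, endowed with a biinvariant
norm, and $G$ is its complexification. We are given a holomorphic
action of $G$ on a Kaehler manifold $(X,\omega)$ such that $K$
preserves $\omega$ and has an equivariant moment map
$\mu:X\to\klie^*$. Nothing else is assumed about $X$. A point $x\in X$
is called polystable if $G\cdot x\cap\mu^{-1}(0)\neq\emptyset$. The
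polystable orbits are the points of the Kaehler quotient, and one
would like to recognize them from the maximal weights
$$\lambda(x;s)=\lim_{t\to\infty}\la\mu(e^{\imag ts}\cdot x),s\ra
\in\RR\cup\{\infty\},\qquad s\in\klie.$$

\begin{question}
\label{question}
Do the maximal weights of $x$ always determine whether $x$ is
polystable? If so, how little does one need to know about them?
\end{question}

Teleman \cite{T} gave a criterion for actions which are energy
complete; it includes a condition on the stabilizer $G_x$. Mundet i
Riera \cite{M2} found one which involves only the weights. To state
it, let $S(\klie)\subset\klie$ be the unit sphere. Sending
$s\in S(\klie)$ to the endpoint $e_s$ of the ray
$t\mapsto[e^{\imag ts}]$ identifies $S(\klie)$ with the boundary at
infinity $\bd(K\backslash G)$ of the symmetric space $K\backslash G$,
on which $G$ acts on the right. Put $\lambda_x(e_s)=\lambda(x;s)$. We
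call a zero of $\lambda_x$ {\bf paired} if some geodesic of
$K\backslash G$ joins it to another zero. The point $x$ is {\bf
analytically polystable} if $\lambda_x\geq 0$ and all zeroes of
$\lambda_x$ are paired. The main theorem of \cite{M2} says that this
is equivalent to polystability, provided that the vector fields
$\xi_s$ generating the action grow at most linearly, and $\mu$ at most
quadratically, with the distance to a base point of $X$. Biliotti and
Windare \cite{BW} extended the theorem to real reductive groups. They
still assume the linear bound on the vector fields, from which they
derive the bound on $\mu$.

These results leave room for improvement in two directions. They do
not apply to all $X$ (see Example \ref{ex:growth}), and they ask for
the strongest possible relation between two boundary points, namely
that they be the ends of a geodesic. Two such points are at distance
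$\pi$ for the Tits angle
$$\angle(y,y')=\sup_{q\in K\backslash G}\angle_q(y,y')\in[0,\pi],$$
where $\angle_q(y,y')$ is the angle between the rays from $q$ to $y$
and to $y'$. We shall see that any angle bigger than $\pi/2$ is
enough, and we shall determine what happens at $\pi/2$. Define
$$N_x=\{y\mid\lambda_x(y)\leq 0\},\qquad
U_x=\{y\mid\lambda_x(y)>0\}.$$
These sets carry the topology of the sphere $S(\klie)$. The empty set
is not regarded as contractible. Our main result, proved in Section
\ref{s:proof}, is the following.

\begin{theorem}
\label{thm:main}
Let $x\in X$ be arbitrary.
\begin{enumerate}
\item For all $g\in G$ and $y\in\bd(K\backslash G)$ we have
$\lambda_{g\cdot x}(y)=\lambda_x(y\cdot g)$.
\item The following conditions are equivalent:
\begin{enumerate}
\item $x$ is polystable;
\item $x$ is analytically polystable;
\item for each $y\in N_x$ which is fixed by $G_x$ there is some
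$y'\in N_x$ with $\angle(y,y')>\pi/2$;
\item $U_x$ is not contractible.
\end{enumerate}
\item If $\lambda_x\geq 0$ and $x$ is not polystable, then $\lambda_x$
has a zero $y$, fixed by $G_x$, such that for every zero $y'$ of
$\lambda_x$
$$\angle(y,y')=\pi/2\ \text{ if $y'$ is paired},\qquad
\angle(y,y')<\pi/2\ \text{ otherwise.}$$
\end{enumerate}
\end{theorem}

Neither (c) nor (d) presupposes that $\lambda_x\geq 0$. Condition (c)
is sharp, since the theorem becomes false if $>$ is replaced by $\geq$
(Example \ref{ex:sharp}), and (3) describes the borderline case
exactly. Condition (d) makes no reference to the geometry of
$K\backslash G$. To illustrate it, take the action of $\SO(3,\RR)$ on
$(S^2)^4$ discussed in \cite{M2}, and let $x_1,\dots,x_4\in S^2$ be
distinct. Here $\lambda(x;s)$ has the sign of $2-k$, where $k$ is the
number of entries of $x$ lying at the repelling fixed point of
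$e^{\imag s}$. Hence
\begin{itemize}
\item for $x=(x_1,x_2,x_3,x_4)$ the set $U_x$ is a sphere, and $x$ is
polystable;
\item for $x=(x_1,x_1,x_2,x_3)$ it is a disk, and $x$ is not
polystable;
\item for $x=(x_1,x_1,x_2,x_2)$ it is an annulus, and $x$ is
polystable.
\end{itemize}

The function $\lambda_x$ is the slope at infinity of a convex function
on $K\backslash G$, the integral of the moment map. Convexity does not
imply (3), as Example \ref{ex:convex} shows. We use instead the
plurisubharmonicity of this integral, which forces the maximal weights
to come from algebraic geometry even when $X$ and $\omega$ do not. Let
$v\neq 0$ be a vector in a finite dimensional holomorphic
representation of $G$. Its Mumford weight $\nu_v(e_s)$ is the largest
eigenvalue of $\imag s$ in whose eigenspace $v$ has a nonzero
component. Thus $e^{\imag ts}v$ converges as $t\to\infty$ when
$\nu_v(e_s)\leq 0$, and the limit is $0$ when $\nu_v(e_s)<0$.

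\begin{theorem}
\label{thm:algebraic}
Suppose that $\lambda_x\geq 0$. There is a nonempty, at most countable
family of nonzero $G_x$-fixed vectors $v_j$ in finite dimensional
holomorphic representations of $G$, and there are integers $n_j>0$,
such that:
\begin{enumerate}
\item $\lambda_x=\sup_j\,\nu_{v_j}/n_j$ on $\bd(K\backslash G)$;
\item for every $j$ and every zero $y$ of $\lambda_x$, we have
$\nu_{v_j}(y)=0$ if $y$ is paired and $\nu_{v_j}(y)<0$ otherwise.
\end{enumerate}
\end{theorem}

So any one of the $v_j$ decides the matter: $x$ is polystable if and
only if no zero of $\lambda_x$ drives $v_j$ to the origin. The proof
also gives information on arbitrary points. Recall from
\cite[\S 5.1]{M2} that the $G$-orbit of $e_s$ corresponds to the
adjoint orbit of $s$, and is a flag manifold $P_s\backslash G$.

\begin{corollary}
\label{cor:algebraic}
For any $x\in X$ and $c\in\RR$, the set $\{\lambda_x\leq c\}$
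intersects each $G$-orbit in $\bd(K\backslash G)$ in a Zariski closed
subset.
\end{corollary}

Let us indicate what is owed to earlier work. Slopes of convex
functions were applied to stability by Kapovich, Leeb and Millson
\cite{KLM}, and later by Biliotti and Ghigi \cite{BG} and Hirai
\cite{H}, among others. That the slope is well defined without a
Lipschitz bound is a lemma of Kleiner and Leeb \cite{KL}, and (1) in
Theorem \ref{thm:main} follows directly from it. The non-strict bound
$\pi/2$ for convex functions without a minimum is a case of a theorem
of Caprace and Lytchak \cite[Theorem 1.1]{CL}, going back to Eberlein
\cite[\S 4.1]{E}. The removal of the growth hypotheses, which we also
carry out for real groups (Section \ref{ss:real}), is a short
application of these two facts. Condition (d) is reminiscent of
Serre's characterization of complete reducibility by
noncontractibility \cite{Se}, but that concerns a convex set with the
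Tits topology, whereas (d) concerns its complement with the topology
of the sphere. For algebraic actions on affine varieties, the centre
of the set of destabilizing directions is provided by the theory of
Kempf \cite{Ke}; see Bate, Martin and R\"ohrle \cite{BMR}, who work
with polyhedral sets of finite type. Statement (3) is a Kaehler
counterpart, in a setting where no such finiteness is available, and
Theorem \ref{thm:algebraic} supplies the function to which Kempf's
idea of optimization is applied. As far as we know, criterion (d),
statement (3), Theorem \ref{thm:algebraic} and its corollary are new.

Section \ref{s:convex} contains what we need about convex functions.
In Section \ref{s:weights} we study the integral of the moment map and
prove an estimate which holds on every $X$ and takes the place of the
growth hypotheses. In Section \ref{s:proof} we prove Theorem
\ref{thm:main}, granting Theorem \ref{thm:algebraic}, and we give the
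examples. Theorem \ref{thm:algebraic} and Corollary
\ref{cor:algebraic} are proved in Section \ref{s:algebraic}, which
does not depend on Section \ref{s:proof}.

\section{Convex functions and the boundary at infinity}
\label{s:convex}

\subsection{The boundary and the Tits angle}
In this section $M$ is a Hadamard manifold of positive dimension, with
distance $d$ and base point $o$. The case to keep in mind is
$M=K\backslash G$ and $o=[1_G]$, whose unit speed geodesics are the
curves $t\mapsto[e^{\imag ts}g]$ with $s\in S(\klie)$ and $g\in G$.

We use the following standard facts \cite[Chapters II.8 and II.9]{BH}.
The space $M\cup\bd M$ is compact in the cone topology, and for each
$q\in M$ the unit sphere of $T_qM$ is mapped homeomorphically onto
$\bd M$ by taking endpoints of rays. If $p_k\to y\in\bd M$, the
segments $[q,p_k]$ converge to the ray from $q$ to $y$. The unit
vector at $q$ pointing to $y$ depends continuously on $(q,y)$. The
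Tits angle is a metric on $\bd M$. For distinct $p,q\in M$ and
$y\in\bd M$,
\begin{equation}
\label{eq:triangle}
\angle_p(q,y)+\angle_q(p,y)\leq\pi.
\end{equation}
Finally, if $\gamma,\gamma'$ are the rays from $o$ to $y,y'$ and
$\epsilon>0$, then by \cite[II.9.8]{BH}
\begin{align}
\lim_{t\to\infty}\angle_{\gamma(t)}(y,y')&=\angle(y,y'),
\label{eq:angle-limit}\\
\lim_{t\to\infty}t^{-2}d(\gamma(t),\gamma'(\epsilon t))^2
&=1+\epsilon^2-2\epsilon\cos\angle(y,y').
\label{eq:cosine}
\end{align}

\subsection{Slopes}
Let $f:M\to\RR$ be continuous and convex along geodesics. The next
lemma is essentially \cite[Lemmas 2.10 and 2.11]{KL}.

\begin{lemma}
\label{lemma:slope}
If $\gamma$ is a ray with endpoint $y$, then
$f^{\infty}(y):=\lim_{t\to\infty}f(\gamma(t))/t\in\RR\cup\{\infty\}$
depends only on $y$, and
\begin{equation}
\label{eq:slope-bound}
f(\gamma(t))\leq f(\gamma(0))+tf^{\infty}(y)\qquad\text{for }t>0.
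\end{equation}
The function $f^{\infty}$ is lower semicontinuous. If $p_k\in M$
converge to $y$, then
\begin{equation}
\label{eq:liminf}
f^{\infty}(y)\leq\liminf_k f(p_k)/d(o,p_k).
\end{equation}
\end{lemma}
\begin{proof}
The quotient $(f(\gamma(t))-f(\gamma(0)))/t$ is nondecreasing, so the
limit along $\gamma$ exists and satisfies (\ref{eq:slope-bound}). Let
$q=\gamma(0)$ and let $\gamma_k$ parametrize $[q,p_k]$ by arc length.
For fixed $t>0$ and large $k$,
$$\frac{f(\gamma_k(t))-f(q)}{t}\leq\frac{f(p_k)-f(q)}{d(q,p_k)}.$$
Letting $k\to\infty$ and then $t\to\infty$ proves (\ref{eq:liminf})
for the limit computed along $\gamma$. Taking the $p_k$ on a second
ray with endpoint $y$, and then exchanging the rays, shows that the
two limits agree. Using rays from $o$, we see that $f^{\infty}$ is a
supremum of continuous functions on $\bd M$.
\end{proof}

We write $N(f)=\{f^{\infty}\leq 0\}$, which is compact, and
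$U(f)=\{f^{\infty}>0\}$. Along any ray ending in $N(f)$ the function
$f$ is nonincreasing, and along any ray ending in $U(f)$ it tends to
$\infty$.

The following is a constrained form of the uniqueness of the steepest
direction; compare \cite{Ke} and \cite[Lemma 3.2]{KLM}.

\begin{lemma}
\label{lemma:optimal}
Let $f,h:M\to\RR$ be continuous and convex. Assume that
$h^{\infty}\leq 0$ on $N(f)$, with strict inequality at some point.
Then the restriction of $h^{\infty}$ to $N(f)$ attains its minimum at
a unique point $y$, and
$$\cos\angle(y,y')\geq h^{\infty}(y')/h^{\infty}(y)\geq 0
\qquad\text{for all }y'\in N(f).$$
\end{lemma}
\begin{proof}
A minimum point $y$ exists by semicontinuity. Take $y'\in N(f)$ and
set $a=-h^{\infty}(y)>0$, $b=-h^{\infty}(y')\geq 0$ and
$\theta=\angle(y,y')$. We may assume that $f(o)=h(o)=0$. Let
$\gamma,\gamma'$ be the rays from $o$ to $y,y'$, fix $0<\epsilon<1$,
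and let $q_t$ be the midpoint of $[\gamma(t),\gamma'(\epsilon t)]$. By
convexity and (\ref{eq:slope-bound}),
$$f(q_t)\leq 0,\qquad h(q_t)\leq -t(a+\epsilon b)/2.$$
The second inequality shows that $q_t$ leaves every compact set, so
along some sequence $t_k\to\infty$ it converges to a point
$z\in\bd M$. The first one and (\ref{eq:liminf}) show that
$z\in N(f)$. Since the curvature is nonpositive,
$$4\,d(o,q_t)^2\leq 2t^2+2\epsilon^2t^2
-d(\gamma(t),\gamma'(\epsilon t))^2.$$
Combining this with (\ref{eq:cosine}) and (\ref{eq:liminf}) we get
$$-a\leq h^{\infty}(z)\leq
-\frac{a+\epsilon b}{\sqrt{1+\epsilon^2+2\epsilon\cos\theta}}.$$
Hence $(a+\epsilon b)^2\leq a^2(1+\epsilon^2+2\epsilon\cos\theta)$,
and letting $\epsilon\to 0$ gives $b\leq a\cos\theta$. If $y'$ is also
a minimum point then $b=a$, so $\theta=0$ and $y'=y$.
\end{proof}

\subsection{Functions with and without a minimum}
The first part of the next proposition follows from \cite[Theorem
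1.1]{CL}; we include a direct proof in the manner of \cite[\S 4.1]{E}.
The second part is related to the product structure found by Greene
and Shiohama \cite{GS} on manifolds carrying a convex function without
a minimum.

\begin{prop}
\label{prop:no-min}
Let $f:M\to\RR$ be a continuous convex function which does not attain
its infimum.
\begin{enumerate}
\item There is some $y\in N(f)$ with $\angle(y,y')\leq\pi/2$ for all
$y'\in N(f)$.
\item The set $U(f)$ is contractible.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $c_k<f(o)$ decrease strictly to $\inf f\geq-\infty$, and let
$p_k$ be the point nearest to $o$ in the closed convex set
$C_k=\{f\leq c_k\}$. An accumulation point of $(p_k)$ in $M$ would
minimize $f$. So, passing to a subsequence, $p_k\to y\in\bd M$, and
$y\in N(f)$ by (\ref{eq:liminf}). Let $y'\in N(f)$. The ray from $p_k$
to $y'$ stays in $C_k$, hence $\angle_{p_k}(o,y')\geq\pi/2$. Fix $t>0$
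and, for large $k$, let $q_k\in[o,p_k]$ be at distance $t$ from $o$.
By (\ref{eq:triangle}) we have $\angle_{q_k}(p_k,y')\leq\pi/2$. In the
limit $\angle_{\gamma(t)}(y,y')\leq\pi/2$, where $\gamma$ is the ray
from $o$ to $y$. Now apply (\ref{eq:angle-limit}).

(2) For $c>\inf f$ let $W_c=\{f>c\}$. Choose $q$ with $f(q)<c$, and
use polar coordinates at $q$ to identify $M\setminus\{q\}$ with
$\bd M\times(0,\infty)$. Rays from $q$ ending in $N(f)$ do not meet
$W_c$. On the ray ending at $y\in U(f)$ there is, by convexity, a
unique time $r(y)$ at which $f=c$; before it $f<c$, and after it
$f>c$. These two conditions are open, so $r:U(f)\to(0,\infty)$ is
continuous. Thus
$$W_c=\{(y,t)\mid y\in U(f),\ t>r(y)\},$$
and the radial projection $W_c\to U(f)$ is a homotopy equivalence. If
$\inf f<c'<c$ we may use the same $q$ for both levels, and we conclude
that the inclusion $W_c\subset W_{c'}$ is a homotopy equivalence.

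As the infimum is not attained, the nested open sets $W_{c'}$ cover
$M$. In particular they are nonempty. Any map $S^k\to W_c$, $k\geq 0$,
extends to a map from the ball to $M$, whose image lies in some
$W_{c'}$ by compactness. It is therefore nullhomotopic in $W_{c'}$,
and hence in $W_c$. By Whitehead's theorem the manifold $W_c$ is
contractible, and so is $U(f)$.
\end{proof}

\begin{prop}
\label{prop:min}
Let $f:M\to\RR$ be a continuous convex function which attains its
infimum. Assume that whenever $f$ is constant on a nondegenerate
segment, it is constant on the complete geodesic containing it. Then
$f^{\infty}\geq 0$, each zero of $f^{\infty}$ is joined by a geodesic
to another zero, and $U(f)$ is not contractible.
\end{prop}
\begin{proof}
Let $q$ be a minimum point and put
$L=\{u\in T_qM\mid f(\exp_qu)=f(q)\}$. This set is closed, and by the
hypothesis it is stable under multiplication by real numbers. Given
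$u,u'\in L$, the midpoint of $[\exp_q(tu),\exp_q(tu')]$ is
$\exp_q(u_t)$ for some $u_t\in L$, and $u_t/t\to(u+u')/2$ as $t\to 0$.
So $L$ is a vector subspace. Since $f$ is bounded below,
$f^{\infty}\geq 0$. A ray from $q$ ends in $N(f)$ exactly when $f$ is
constant on it, so $N(f)$ is the unit sphere of $L$, and its points
are joined in pairs by geodesics through $q$. The complement $U(f)$
deformation retracts onto the unit sphere of $L^{\perp}$, which is a
sphere or the empty set.
\end{proof}

\section{Maximal weights and the integral of the moment map}
\label{s:weights}

\subsection{Maximal weights as slopes}
\label{ss:integral}
Let $\glie=\klie\oplus\imag\klie$ be the Lie algebra of $G$. For
$u\in\glie$, let $\xi_u$ be the vector field induced on $X$, and let
$\tilde u$ be the right invariant vector field on $G$. We write $I$
for complex structures, so that $\xi_{\imag u}=I\xi_u$. For
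$s\in\klie$ put $\mu_s=\la\mu,s\ra$. Our conventions are
$d\mu_s=\omega(\xi_s,\cdot)$ and $|\xi|^2=\omega(\xi,I\xi)$. Let
$p_x:G\to X$ be the map $g\mapsto g\cdot x$.

The integral of the moment map (\cite[\S 3]{M1}, \cite[\S 3.1]{M2}) is
the smooth function $\Psi_x:G\to\RR$ determined by $\Psi_x(1_G)=0$ and
\begin{equation}
\label{eq:dPsi}
d\Psi_x(\tilde a)=0,\qquad d\Psi_x(I\tilde a)=\mu_a\circ p_x
\qquad(a\in\klie).
\end{equation}
Its existence requires no hypothesis on $X$, and it satisfies
\begin{equation}
\label{eq:cocycle}
\Psi_x(hg)=\Psi_{g\cdot x}(h)+\Psi_x(g).
\end{equation}
Being left $K$-invariant, it induces a function
$\psi_x:K\backslash G\to\RR$. By (\ref{eq:dPsi}),
\begin{equation}
\label{eq:derivatives}
\frac{d}{dt}\Psi_x(e^{\imag ts}g)=\mu_s(e^{\imag ts}g\cdot x),\qquad
\frac{d^2}{dt^2}\Psi_x(e^{\imag ts}g)=|\xi_s(e^{\imag ts}g\cdot x)|^2.
\end{equation}
It follows that $\psi_x$ is convex, that
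$$\psi_x^{\infty}=\lambda_x,$$
and that $[g]$ minimizes $\psi_x$ if and only if $\mu(g\cdot x)=0$. If
the second derivative in (\ref{eq:derivatives}) vanishes for one $t$,
then $g\cdot x$ is a fixed point of the flow of $I\xi_s$, and it
vanishes for all $t$. So if $\psi_x$ is constant on a nondegenerate
segment, then it is constant on the whole geodesic.

Mumford weights are slopes too. If $v\neq 0$ is a vector in a finite
dimensional representation with a $K$-invariant Hermitian norm, put
$h_v([g])=\log|gv|$. Decomposing $gv=\sum v_{\kappa}$ in eigenvectors
of $\imag s$, we have
$h_v([e^{\imag ts}g])=\frac12\log\sum e^{2t\kappa}|v_{\kappa}|^2$.
Hence $h_v$ is convex and
\begin{equation}
\label{eq:nu}
h_v^{\infty}=\nu_v,\qquad \nu_v(y\cdot g)=\nu_{gv}(y).
\end{equation}

\begin{lemma}
\label{lemma:stabilizer}
If $\lambda_x\geq 0$ then $\Psi_x$ vanishes on $G_x$.
\end{lemma}
\begin{proof}
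By (\ref{eq:cocycle}), $\Psi_x:G_x\to\RR$ is a homomorphism. If it is
not zero, choose $h\in G_x$ with $\Psi_x(h)<0$ and let $q_k=[h^k]$.
Then $\psi_x(q_k)=k\Psi_x(h)\to-\infty$, so a subsequence of $(q_k)$
converges to a boundary point $y$. As $d(o,q_k)\leq k\,d(o,q_1)$,
inequality (\ref{eq:liminf}) gives
$\lambda_x(y)\leq\Psi_x(h)/d(o,q_1)<0$.
\end{proof}

\subsection{Growth of the integral on tubes around a ray}
We set $d^cf=-df\circ I$, so that $dd^c=2\imag\partial\dbar$. The
following identity is well known.

\begin{lemma}
\label{lemma:psh}
We have $dd^c\Psi_x=p_x^*\omega$. In particular, $\Psi_x$ is
plurisubharmonic.
\end{lemma}
\begin{proof}
Let $\theta=d^c\Psi_x$ and $a,b\in\klie$. By (\ref{eq:dPsi}),
$\theta(\tilde a)=-\mu_a$ and $\theta(I\tilde a)=0$, where we omit
composition with $p_x$. Since
$[\tilde u,\tilde v]=-\widetilde{[u,v]}$, we find
$$d\theta(\tilde a,I\tilde b)=d\mu_a(I\xi_b)=\omega(\xi_a,I\xi_b),
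\qquad d\theta(I\tilde a,I\tilde b)=\mu_{[a,b]}.$$
By equivariance,
$\mu_{[a,b]}=d\mu_a(\xi_b)=\omega(I\xi_a,I\xi_b)$. Both $d\theta$ and
$p_x^*\omega$ are real $(1,1)$-forms, so they are equal.
\end{proof}

In \cite{M2} the growth hypotheses serve to control $\psi_x$ at
bounded distance from a ray. The next lemma shows that the upper bound
holds automatically. Its proof adapts a classical device from the
theory of growth of entire functions of several variables (see
\cite{LG}).

\begin{lemma}
\label{lemma:tube}
For any $x\in X$ and any compact set $B\subset G$ there is a constant
$A$ such that
$$\Psi_x(b\,e^{\imag ts})\leq A+t\,\lambda(x;s)$$
for all $b\in B$, all $t\geq 0$ and all $s\in S(\klie)$ with
$\lambda(x;s)<\infty$.
\end{lemma}
\begin{proof}
Define a continuous function $\Phi:\RR^2\to\RR$ by
$$\Phi(r,t)=\max\{\Psi_x(e^{\imag ra}k\,e^{\imag ts})\mid
a\in\klie,\ |a|\leq 1,\ k\in K\}.$$
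For $(z,w)\in\CC^2$ we have
$$\max_{a,k}\Psi_x(e^{za}k\,e^{ws})
=\Phi(\operatorname{Im}z,\operatorname{Im}w),$$
because $\Psi_x$ is left $K$-invariant and the factor
$e^{(\operatorname{Re}w)s}$ can be absorbed in $k$. The left hand side
is a continuous supremum of plurisubharmonic functions, so it is
plurisubharmonic. As it depends only on the imaginary parts of the
variables, $\Phi$ is convex. Hence for $T>t\geq 0$
$$\Phi(r,t)\leq\Big(1-\frac tT\Big)\,\Phi\Big(\frac{r}{1-t/T},0\Big)
+\frac tT\,\Phi(0,T).$$
Since $\Phi(0,T)=\Psi_x(e^{\imag Ts})$, letting $T\to\infty$ gives
$\Phi(r,t)\leq\Phi(r,0)+t\lambda(x;s)$. By the Cartan decomposition,
for $r$ large enough every element of $B$ has the form $e^{\imag ra}k$
with $|a|\leq 1$. Take $A=\Phi(r,0)$, which does not depend on $s$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{s:proof}

\subsection{Proofs of (1) and of the equivalence of (a), (b), (d)}
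\label{ss:soft}
By (\ref{eq:cocycle}) we have
$\psi_{g\cdot x}(q)=\psi_x(q\cdot g)-\Psi_x(g)$ for all
$q\in K\backslash G$. Taking slopes along a ray ending at $y$ and
using Lemma \ref{lemma:slope} gives (1).

Consider the auxiliary condition
\begin{itemize}
\item[(c$'$)] for each $y\in N_x$ there is some $y'\in N_x$ with
$\angle(y,y')>\pi/2$.
\end{itemize}
By Section \ref{ss:integral}, (a) holds if and only if $\psi_x$
attains its infimum, and in that case Proposition \ref{prop:min}
applies to $\psi_x$. So (a) implies (b) and (d). Also (b) implies
(c$'$), since the two ends of a geodesic are at Tits angle $\pi$. If
(a) fails, then both (c$'$) and (d) fail by Proposition
\ref{prop:no-min}. Hence (a), (b), (c$'$) and (d) are equivalent.

\subsection{Proof of (3)}
Assume that $\lambda_x\geq 0$ and that $x$ is not polystable. Then
$N_x$ is the zero set of $\lambda_x$, and by what we have just proved
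some zero is not paired. Let $v$ be any of the vectors given by
Theorem \ref{thm:algebraic}. On $N_x$ the function $\nu_v$ vanishes at
the paired points and is negative at the others. So Lemma
\ref{lemma:optimal} applies to $f=\psi_x$ and $h=h_v$. Let $y$ be the
unique point of $N_x$ at which $\nu_v$ is minimal. Both $N_x$ and
$\nu_v$ are $G_x$-invariant, by (1) and (\ref{eq:nu}), so $y$ is fixed
by $G_x$. For $y'\in N_x$ the lemma gives
$$\cos\angle(y,y')\geq\nu_v(y')/\nu_v(y).$$
Thus $\angle(y,y')\leq\pi/2$, and the inequality is strict if $y'$ is
not paired. If $y'$ is joined by a geodesic to $y''\in N_x$, then
$$\pi=\angle(y',y'')\leq\angle(y,y')+\angle(y,y'')\leq\pi,$$
which forces $\angle(y,y')=\pi/2$.

\subsection{End of the proof of (2)}
Since (c$'$) implies (c), it remains to show that (c) fails when $x$
is not polystable. If $\lambda_x\geq 0$ this follows from (3).
Otherwise we apply Lemma \ref{lemma:optimal} to $f=h=\psi_x$. The
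unique minimum point of $\lambda_x$ is fixed by $G_x$ because of (1),
and it is within $\pi/2$ of all points of $N_x$. This completes the
proof of Theorem \ref{thm:main}. \qed

\subsection{Real reductive groups}
\label{ss:real}
Let $G'\subset G$ be a closed subgroup with Lie algebra $\glie'$, and
put $K'=G'\cap K$ and $\qlie=\{s\in\klie\mid\imag s\in\glie'\}$.
Assume that $\qlie\neq 0$ and that $G'$ is compatible, that is,
$G'=K'\exp(\imag\qlie)$. Then $K'\backslash G'$ is a complete totally
geodesic submanifold of $K\backslash G$, whose boundary is the unit
sphere of $\qlie$. Let $\mu_{\qlie}:X\to\qlie^*$ be obtained from
$\mu$ by restriction. The next statement contains the criterion of
\cite{BW}, without the growth assumption made there.

\begin{prop}
For $x\in X$ let $\lambda'_x$ be the restriction of $\lambda_x$ to
$\bd(K'\backslash G')$. The condition
$G'\cdot x\cap\mu_{\qlie}^{-1}(0)\neq\emptyset$ is equivalent to each
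of {\rm(b)}, {\rm(c$'$)} and {\rm(d)}, read with $K'\backslash G'$ and
$\lambda'_x$ in place of $K\backslash G$ and $\lambda_x$.
\end{prop}
\begin{proof}
Let $f$ be the restriction of $\psi_x$ to $K'\backslash G'$. Then
$f^{\infty}=\lambda'_x$, and by (\ref{eq:derivatives}) a point $[g]$
with $g\in G'$ minimizes $f$ if and only if
$\mu_{\qlie}(g\cdot x)=0$. Apply Propositions \ref{prop:no-min} and
\ref{prop:min} to $f$, as in Section \ref{ss:soft}.
\end{proof}

\subsection{Three examples}
The first example is covered neither by \cite{T} nor by \cite{M2,BW}.

\begin{example}
\label{ex:growth}
Let $\rho:\RR\to(0,\infty)$ be smooth and unbounded, with $\rho$ and
$\rho^2$ integrable. Let $S^1$ act by rotations on
$X=\CC^*=\{e^{t+\imag\theta}\}$, with the metric
$\rho(t)^2(dt^2+d\theta^2)$. The diameter of $X$ is finite and
$|\partial_{\theta}|=\rho$ is unbounded, so the linear growth
condition fails. The radial trajectories have finite energy and no
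limit, so the action is not energy complete.
\end{example}

The second shows that the inequality in (c) cannot be relaxed.

\begin{example}
\label{ex:sharp}
Let $K=S^1\times S^1$ act on $X=\CC$ by rotations through its first
factor, with $\mu(0)=0$. The point $x=1$ is not polystable. We have
$\lambda_x\geq 0$, and $N_x$ is a closed half of the circle
$S(\klie)$. Every point of $N_x$ is at angle $\geq\pi/2$ from one of
the two endpoints. The endpoints are the paired zeroes, and the point
$y$ in statement (3) is the midpoint.
\end{example}

The third shows that statement (3) fails for general convex functions.

\begin{example}
\label{ex:convex}
For $K=\U(2)$ the symmetric space is $\RR\times\HH^3$, where $\HH^3$
is hyperbolic space. Fix $\zeta_0\in\bd\HH^3=S^2$, and let
$C_k\subset\HH^3$ be the half-space bounded at infinity by the closed
disk of centre $\zeta_0$ and radius $1/k$. Choose $\epsilon_k>0$ with
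$\sum\epsilon_k(1+d(o,C_k))<\infty$ and put
$h=\sum\epsilon_k\,d(\cdot,C_k)$. The slope of $d(\cdot,C_k)$ is $0$
on the disk and $1$ outside it. So $h^{\infty}$ vanishes only at
$\zeta_0$, and $h^{\infty}(\zeta)\to 0$ as $\zeta\to\zeta_0$.

The function $f(t,q)=e^{h(q)-t}$ is convex, has no minimum, and
satisfies $f^{\infty}\geq 0$. Write boundary points of
$\RR\times\HH^3$ as $(\tau,r,\zeta)$, with $\tau^2+r^2=1$ and
$r\geq 0$. The cosine of the Tits angle between two of them is
$\tau\tau'+rr'$ if $\zeta=\zeta'$, and $\tau\tau'-rr'$ otherwise. We
have $N(f)=\{\tau\geq r\,h^{\infty}(\zeta)\}$, so the zero
$y'=(0,1,\zeta_0)$ is not paired. Any $y$ with $\angle(y,y')<\pi/2$
has the form $(\tau,r,\zeta_0)$ with $r>0$. But $N(f)$ contains points
$(\tau',r',\zeta')$ with $\zeta'\neq\zeta_0$ and $\tau'$ arbitrarily
small, and these are at angle $>\pi/2$ from $y$.
\end{example}

\section{Holomorphic forms on $G/G_x$ and algebraicity of the maximal
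weights}
\label{s:algebraic}

In this section we prove Theorem \ref{thm:algebraic}. The vectors
$v_j$ will be obtained by decomposing, under the action of $K$, spaces
of square integrable holomorphic forms on the orbit of $x$. Recovering
a plurisubharmonic weight from such spaces is the method of Demailly
\cite{D2}, and Lemma \ref{lemma:peak} is the usual construction of
peak sections, as in Tian \cite{Ti}. What we have to add is control at
infinity along the rays $e^{\imag ts}\cdot x$, and this comes from
Lemmata \ref{lemma:tube} and \ref{lemma:mean}.

We prove the conclusions of Theorem \ref{thm:algebraic} under the
assumption
\begin{equation}
\label{eq:assumption}
\text{$\Psi_x$ vanishes on $H:=G_x$,}
\end{equation}
which holds when $\lambda_x\geq 0$ by Lemma \ref{lemma:stabilizer}. If
$H=G$ then $\lambda_x=0$, all boundary points are paired, and a
nonzero vector in the trivial representation has the required
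properties. So we suppose that $Y=G/H$ has complex dimension
$m\geq 1$.

\subsection{The spaces $\hH_n$}
We denote the base point of $Y$ by $x$, and we pull back $\omega$ and
$\mu$ by the injective holomorphic immersion $Y\to X$. All topological
notions refer to the manifold topology of $Y$. By (\ref{eq:cocycle})
and (\ref{eq:assumption}), the formula $\varphi(g\cdot x)=\Psi_x(g)$
defines a smooth $K$-invariant function on $Y$. By Lemma
\ref{lemma:psh} we have $dd^c\varphi=\omega$. For an $(m,0)$-form
$\alpha$ we denote by $|\alpha|^2$ the measure
$\imag^{m^2}\alpha\wedge\overline{\alpha}$. We rely on two published
results.

\begin{theorem}[Gilligan, Miebach and Oeljeklaus {\cite[\S 4]{GMO}}]
\label{thm:GMO}
Let $H\subset G$ be a closed complex subgroup. If $G/H$ has a
$K$-invariant Kaehler form with an equivariant moment map, then $H$ is
an algebraic subgroup of $G$.
\end{theorem}

\begin{theorem}[Demailly {\cite[Th\'eor\`eme 4.1]{D1}}]
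\label{thm:Demailly}
Let $(Y,\omega)$ be a Kaehler manifold of dimension $m$ which admits
some complete Kaehler metric, and let $\phi$ be a smooth function with
$\imag\partial\dbar\phi\geq\omega$. For any smooth compactly supported
$\dbar$-closed $(m,1)$-form $\beta$ there is an $(m,0)$-form $u$ with
$\dbar u=\beta$ and
$$\int_Y|u|^2e^{-\phi}\leq
C_m\int_Y|\beta|_{\omega}^2\,e^{-\phi}\,\omega^m,$$
where $C_m$ depends only on $m$.
\end{theorem}

By Theorem \ref{thm:GMO} and Chevalley's theorem, our $Y$ is
equivariantly isomorphic to an orbit in the projectivization of a
finite dimensional representation of $G$. Being smooth and
quasiprojective, it is the complement of an analytic subset in a
projective manifold, and so it admits a complete Kaehler metric
\cite[\S 1]{D1}. Therefore Theorem \ref{thm:Demailly} applies to
$\phi=2n\varphi$ for every integer $n\geq 1$.

Let $\hH_n$ be the separable Hilbert space of holomorphic $m$-forms
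$\alpha$ on $Y$ such that
$$\|\alpha\|_n^2=\int_Y|\alpha|^2e^{-2n\varphi}<\infty.$$
We turn forms into functions by contracting them with the vector
fields of the action. Namely, we define a holomorphic map
$\widehat{\alpha}:Y\to\Lambda^m\glie^*$ by
$$\widehat{\alpha}(p)(a_1,\dots,a_m)
=\alpha(\xi_{a_1}(p),\dots,\xi_{a_m}(p)).$$
Since the action is transitive, $\widehat{\alpha}$ and $\alpha$ have
the same zeroes. Fix a $K$-invariant Hermitian norm on
$\Lambda^m\glie^*$ and let
$$b_n(p)=\sup\{|\widehat{\alpha}(p)|\mid\alpha\in\hH_n,\
\|\alpha\|_n\leq 1\}.$$

\begin{lemma}
\label{lemma:peak}
For each $p\in Y$ we have
$\liminf_{n\to\infty}n^{-1}\log b_n(p)\geq\varphi(p)$. In particular
$\hH_n\neq 0$ for large $n$.
\end{lemma}
\begin{proof}
As $\varphi$ is strictly plurisubharmonic, there are coordinates $z$
centred at $p$, defined on a neighbourhood of $\{|z|\leq 2\}$, in
which
$$\varphi=\operatorname{Re}Q+\rho,\qquad
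c|z|^2\leq\rho\leq C|z|^2.$$
Here $Q$ is a holomorphic polynomial and $c,C>0$. Let $\chi$ be a
cutoff function supported in $\{|z|<2\}$ and equal to $1$ on
$\{|z|\leq 1\}$. Write $dz=dz_1\wedge\dots\wedge dz_m$ and put
$\sigma_n=\chi e^{nQ}dz$. Since
$|e^{nQ}|^2e^{-2n\varphi}=e^{-2n\rho}$, the norms $\|\sigma_n\|_n$ are
bounded. The form $\dbar\sigma_n=e^{nQ}\,\dbar\chi\wedge dz$ is
supported where $\rho\geq c$, so Theorem \ref{thm:Demailly} gives
$u_n$ with $\dbar u_n=\dbar\sigma_n$ and $\|u_n\|_n^2=O(e^{-2cn})$.

On $\{|z|<1\}$ we have $u_n=f_ne^{nQ}dz$ with $f_n$ holomorphic. On
the ball $\{|z|<n^{-1/2}\}$ we have $e^{-2n\rho}\geq e^{-2C}$, so the
mean value inequality on this ball gives
$|f_n(0)|^2=O(n^me^{-2cn})$. Thus the forms
$\alpha_n=\sigma_n-u_n\in\hH_n$ have bounded norms, and
$\alpha_n(p)=(1-f_n(0))e^{nQ(0)}dz$ with $f_n(0)\to 0$. The lemma
follows because $\operatorname{Re}Q(0)=\varphi(p)$.
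\end{proof}

\subsection{A uniform mean value inequality}
We know nothing about the geometry of $\omega$ at infinity in $Y$. The
next estimate does not involve $\omega$, and it is uniform because $H$
is algebraic.

\begin{lemma}
\label{lemma:mean}
There are a compact set $B\subset G$ and a constant $C$ such that, for
every holomorphic $m$-form $\alpha$ on $Y$ and every $p\in Y$,
$$|\widehat{\alpha}(p)|^2\leq C\int_{B\cdot p}|\alpha|^2.$$
\end{lemma}
\begin{proof}
It suffices to bound $\widehat{\alpha}(p)(a_1,\dots,a_m)$ when
$a_1,\dots,a_m$ are distinct members of a fixed complex basis of
$\glie$. Realize $G$ as an algebraic group of matrices, and choose a
complex linear projection $\pi$ from the space of matrices onto
$\glie$. The map $G\ni g\mapsto\pi(g-1)$ has a local inverse near
$0\in\glie$ which is holomorphic and has semialgebraic graph. Compose
this inverse with $z\mapsto\sum z_ia_i$. On a small ball
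$D\subset\CC^m$ centred at $0$ we obtain a holomorphic semialgebraic
map $c:D\to G$, with image in a compact set $B$, such that $c(0)=1_G$
and $\partial c/\partial z_i(0)=a_i$.

Define $c_p:D\to Y$ by $c_p(z)=c(z)\cdot p$. If $p=g\cdot x$ and
$p'=g'\cdot x$, then
$$c_p^{-1}(p')=\{z\in D\mid (g')^{-1}c(z)g\in H\}.$$
These sets form a semialgebraic family parametrized by
$(g,g')\in G\times G$. By Hardt's triviality theorem \cite[Theorem
9.3.2]{BCR}, their numbers of connected components are bounded by some
integer $R$. A point of $c_p^{-1}(p')$ at which $dc_p$ is invertible
is isolated in $c_p^{-1}(p')$, so there are at most $R$ such points.
Since $c_p^*\alpha$ vanishes wherever $dc_p$ is not invertible, the
change of variables formula gives
$$\int_D|c_p^*\alpha|^2\leq R\int_{B\cdot p}|\alpha|^2.$$
Finally, $c_p^*\alpha=f\,dz$ with $f$ holomorphic and
$f(0)=\widehat{\alpha}(p)(a_1,\dots,a_m)$. We conclude by the mean
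value inequality for $f$ on the fixed ball $D$.
\end{proof}

Fix $B$ and $C$ as in the lemma, and let $A$ be the constant given for
$B$ by Lemma \ref{lemma:tube}, enlarged if necessary so that
$\Psi_x\leq A$ on $B$. Then
\begin{equation}
\label{eq:base-point}
b_n(x)^2\leq Ce^{2nA}.
\end{equation}
Moreover, if $s\in S(\klie)$ and $\lambda(x;s)<\infty$, then
$\varphi\leq A+t\lambda(x;s)$ on $Be^{\imag ts}\cdot x$ for $t\geq 0$.
Hence, for $\alpha\in\hH_n$,
\begin{equation}
\label{eq:key}
|\widehat{\alpha}(e^{\imag ts}\cdot x)|^2\leq
Ce^{2nA}\,e^{2nt\lambda(x;s)}
\int_{Be^{\imag ts}\cdot x}|\alpha|^2e^{-2n\varphi}.
\end{equation}

\subsection{Rays which stay in a compact subset of the orbit}
The integral in (\ref{eq:key}) is small when $e^{\imag ts}\cdot x$ is
far out in $Y$. The next lemma, which uses a standard big cell
argument from invariant theory, shows that this occurs for every zero
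which is not paired.

\begin{lemma}
\label{lemma:compact}
Let $s\in S(\klie)$ satisfy $\lambda(x;s)=0$. If
$\{e^{\imag ts}\cdot x\mid t\geq 0\}$ is relatively compact in $Y$,
then $e_s$ is paired.
\end{lemma}
\begin{proof}
Identify $Y$ with an orbit $G\cdot[w]\subset\PP(W)$, where $x=[w]$.
Let $\kappa=\nu_w(e_s)$ and let $w_{\kappa}$ be the component of $w$
in the $\kappa$-eigenspace of $\imag s$. Then
$e^{\imag ts}\cdot x\to[w_{\kappa}]$, and by the hypothesis this limit
belongs to $Y$. Let $\glie_{<0}$ and $\glie_{\geq 0}$ be the sums of
the eigenspaces of $\ad(\imag s)$ with negative and with nonnegative
eigenvalues. The products $e^ae^b$ with $a\in\glie_{<0}$ and
$b\in\glie_{\geq 0}$ cover a neighbourhood of $1_G$. So for some large
$t$ we can write $e^{\imag ts}\cdot x=e^ae^b\cdot[w_{\kappa}]$.

Put $g=e^{-a}e^{\imag ts}$. The vector $gw$ involves only eigenvalues
$\leq\kappa$ of $\imag s$, and it is proportional to $e^bw_{\kappa}$,
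which involves only eigenvalues $\geq\kappa$. Hence $gw$ is an
eigenvector, and $\xi_s(g\cdot x)=0$. By (\ref{eq:derivatives}),
$\psi_x$ is affine along the geodesic
$\gamma(\tau)=[e^{\imag\tau s}g]$. As $a\in\glie_{<0}$, the elements
$e^{\imag\tau s}ge^{-\imag\tau s}$ stay in a compact set for
$\tau\geq 0$, so $\gamma(\tau)\to e_s$ as $\tau\to\infty$. The slope
of $\psi_x\circ\gamma$ is therefore $\lambda_x(e_s)=0$, and the other
end of $\gamma$ is also a zero of $\lambda_x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:algebraic}}
Since $\varphi$ is $K$-invariant, the formula
$k\alpha=(k^{-1})^*\alpha$ defines a continuous unitary representation
of $K$ on $\hH_n$. By the Peter--Weyl theorem, $\hH_n$ is the Hilbert
direct sum of an at most countable family $\eE_n$ of nonzero finite
dimensional invariant subspaces. For $E\in\eE_n$ let
$V_E=\Hom(E,\Lambda^m\glie^*)$, with the Hilbert--Schmidt norm. This
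is a finite dimensional unitary representation of $K$, so it extends
to a holomorphic representation of $G$. The map
$$F_E:Y\to V_E,\qquad F_E(p)(\alpha)=\widehat{\alpha}(p),$$
is holomorphic and not identically zero. It is $K$-equivariant because
$\widehat{k\alpha}(k\cdot p)=k\,\widehat{\alpha}(p)$. A holomorphic
function on $G$ which vanishes on $K$ is zero, so $F_E$ is
$G$-equivariant. Consequently $v_E:=F_E(x)$ is nonzero and fixed by
$H$, and for any orthonormal basis $(\alpha_i)$ of $E$
\begin{equation}
\label{eq:norm}
|gv_E|^2=\sum_i|\widehat{\alpha}_i(g\cdot x)|^2.
\end{equation}
We claim that the pairs $(v_E,n)$, for $n\geq 1$ and $E\in\eE_n$,
satisfy the theorem. By Lemma \ref{lemma:peak} there is at least one
such pair.

To prove (1), fix $s\in S(\klie)$ and let $\ell$ be the supremum of
the numbers $\nu_{v_E}(e_s)/n$. If $\lambda(x;s)<\infty$, then
(\ref{eq:key}) and (\ref{eq:norm}) give
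$|e^{\imag ts}v_E|=O(e^{nt\lambda(x;s)})$ as $t\to\infty$. So in all
cases $\ell\leq\lambda(x;s)$.

For the opposite inequality we may assume that $\ell<\infty$. The
evaluation map $\hH_n\to\Lambda^m\glie^*$ at $g\cdot x$ has operator
norm $b_n(g\cdot x)$ and rank at most $r=\dim\Lambda^m\glie^*$.
Comparing with its Hilbert--Schmidt norm, we obtain
$$b_n(g\cdot x)^2\leq\sum_{E\in\eE_n}|gv_E|^2\leq r\,b_n(g\cdot x)^2.$$
For $t\geq 0$ and $E\in\eE_n$ we have
$|e^{\imag ts}v_E|\leq e^{nt\ell}|v_E|$. Summing over $E$ and using
(\ref{eq:base-point}),
$$b_n(e^{\imag ts}\cdot x)^2\leq r\,e^{2nt\ell}\,b_n(x)^2
\leq rC\,e^{2n(A+t\ell)}.$$
Keep $t$ fixed and let $n\to\infty$. Lemma \ref{lemma:peak} gives
$\Psi_x(e^{\imag ts})\leq A+t\ell$. As this holds for all $t\geq 0$,
we get $\lambda(x;s)\leq\ell$.

To prove (2), let $y=e_s$ be a zero of $\lambda_x$ and let
$E\in\eE_n$. Suppose first that a geodesic joins $y$ to another zero.
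By (1), the convex function $h_{v_E}$ has nonpositive slope at both
ends of this geodesic. It is therefore constant on it, and
$\nu_{v_E}(y)=0$.

Suppose now that $y$ is not paired. By Lemma \ref{lemma:compact} there
are $t_k\to\infty$ such that $p_k=e^{\imag t_ks}\cdot x$ eventually
leaves every compact subset of $Y$. If $Z\subset Y$ is compact then so
is $B^{-1}\cdot Z$, hence $B\cdot p_k$ is disjoint from $Z$ for large
$k$. It follows that
$$\int_{B\cdot p_k}|\alpha|^2e^{-2n\varphi}\to 0
\qquad\text{for each }\alpha\in\hH_n.$$
Since $\lambda(x;s)=0$, formulas (\ref{eq:key}) and (\ref{eq:norm})
show that $e^{\imag t_ks}v_E\to 0$. This means that $\nu_{v_E}(y)<0$.
\qed

\subsection{Proof of Corollary \ref{cor:algebraic}}
Let $x\in X$ be arbitrary. Take a faithful finite dimensional unitary
representation $W$ of $K$, and let $G$ act on $\End W$ by left
multiplication. The function $\phi(T)=\log(1+|T|^2)$, where $|T|$ is
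the Hilbert--Schmidt norm, is $K$-invariant and strictly
plurisubharmonic on $\End W$. So $dd^c\phi$ is a Kaehler form, and it
has an equivariant moment map with components $d\phi(I\xi_s)$. The
point $x'=(x,\Id)\in X\times\End W$ has trivial stabilizer, so it
satisfies (\ref{eq:assumption}). Hence
$\lambda_{x'}=\sup_j\nu_{v_j}/n_j$ for suitable $v_j$ and $n_j$.

We have $\Psi_{x'}(g)=\Psi_x(g)+\phi(g)-\phi(\Id)$. The slope of
$\phi$ along $e^{\imag ts}$ is finite and depends only on the adjoint
orbit of $s$. So on each orbit $e_s\cdot G\simeq P_s\backslash G$ the
functions $\lambda_x$ and $\lambda_{x'}$ differ by a constant, and
$\{\lambda_x\leq c\}$ is an intersection of sets of the form
$\{\nu_v\leq c'\}$. By (\ref{eq:nu}), $\nu_v(e_s\cdot g)\leq c'$ if
and only if $gv$ lies in the sum of the eigenspaces of $\imag s$ with
eigenvalue $\leq c'$. This defines a $P_s$-invariant Zariski closed
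subset of $G$, and hence a Zariski closed subset of $P_s\backslash G$.
\qed

\end{document}
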